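\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\E}{\mathbb{E}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\kw}[1]{\mathsf{#1}}

\title{Polynomial Moment Analysis of Guard-Free\\
Probabilistic Loops Is Undecidable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study moment invariants of guard-free probabilistic loops. In a
\emph{guard-free} loop each iteration applies a polynomial map chosen at
random, independently of the state. A \emph{moment invariant} is a polynomial
equation between moments of the variables that holds after any number of
iterations. M\"ullner, Moosbrugger and Kov\'acs proved that computing the ideal
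of these invariants is Skolem-hard, and left its computability open.

We show that the ideal is not computable. Even checking that a variable always
has mean zero is undecidable, for one fair coin and either four variables or a
single multiplication. The proof stores a counter as the order of a finite
difference, so that wrong branches cancel in expectation. Checking is also
undecidable for deterministic bodies with Gaussian inputs, and equality of
distributions is undecidable for affine loops.

Furthermore, computing the ideal has Turing degree exactly $\mathbf{0}''$.
Hence no procedure identifies it even in the limit, in contrast to the
invariants of deterministic and nondeterministic guard-free loops.
\end{abstract}

\section{Introduction}

We ask whether the polynomial relations between expected values in a
probabilistic loop can be found automatically. The loops considered contain no
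tests. All they can do is toss coins, add and multiply.

\subsection{Variety of invariant generation techniques}

For programs without probabilities the limits of invariant generation are
largely known. In \cite{Karr} all affine equations valid in an affine program
are computed. In \cite{MS} the authors decide whether a given polynomial
equation is valid in a polynomial program with nondeterministic branching. The
related zeroness problem for polynomial automata is studied in \cite{BDSW}.
In \cite{HOPW} it is shown that the ideal of \emph{all} valid polynomial
equations is computable for affine programs, and is not computable for
polynomial programs with nondeterministic branching. For inequalities,
the existence of a polyhedral invariant was recently shown to be undecidable
for programs over linear arithmetic \cite{Mon}.

A second family of techniques starts from executions. Shkaravska, van Eekelen
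and van Kesteren \cite{SEK} infer the exact size polynomial of a list function
by measuring it on a grid of inputs. They interpolate, submit the result to a
checker, and raise the degree if it is rejected. They also show, by reduction
from Hilbert's tenth problem, that their checking problem is undecidable without
a syntactic restriction. Guessing and checking is applied to algebraic loop
invariants in \cite{Sharma}, and Lagrange interpolation to invariants of
probabilistic programs in \cite{CHWZ}.

\subsection{Exploring moment dependencies}

Our starting point is the idea behind the inference method of \cite{SEK}: a
fixed linear combination of finitely many measurements recovers a coefficient
of a polynomial \emph{exactly}. We let the analysed program take these
measurements itself. Consider the loop
\[
(x,u):=(0,1);\qquad \kw{while}\ \star\ \kw{do}\quad
(x,u):=(x+1,\,2u)\ \ [\tfrac12]\ \ (x,\,-2u).
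\]
After $n$ iterations one has, for every function $g$,
\[
\E[u_n\,g(x_n)]=\sum_{j=0}^{n}(-1)^{n-j}\binom{n}{j}\,g(j).
\]
The right-hand side is $n!$ times the coefficient of $x^n$ in the polynomial
that interpolates $g$ at $0,\ldots,n$. In particular, it vanishes on constant
functions unless $n=0$.

So the joint distribution of $x$ and $u$ stores the number $n$, as the order of
a measurement. The assignment $x:=0$ turns the measured function into a
constant, and therefore makes everything cancel unless $n=0$. This is an exact
zero test on an unbounded counter, obtained without a guard. We will see that
increments and decrements are available as well.

\subsection{Related work on moment analysis}

Closed forms for moments were derived in \cite{BKS} for the Prob-solvable
loops, and in \cite{MSBK} for a larger class in which non-linear dependencies
between variables are acyclic. The method of \cite{ABKKMS} looks for
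well-behaved combinations of variables outside such classes. For unrestricted
probabilistic programs, questions about expected outcomes are undecidable
\cite{KK}, but these programs have guards.

The closest work is that of M\"ullner, Moosbrugger and Kov\'acs \cite{MMK},
who introduced moment invariant ideals. They compute the ideal when the moments
have exponential-polynomial closed forms, which covers affine loops. They show
that it is uncomputable for loops with branching statements. For polynomial
loops \emph{without} branching statements they prove that computing it is at
least as hard as the Skolem problem, and they leave computability open. To our
knowledge, Skolem-hardness has remained the best lower bound.

We go beyond this bound in two respects. First, we prove undecidability
outright, already for checking one linear equation between means. The
corresponding check for nondeterministic loops is decidable \cite{MS,BDSW}, so
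the result is not a consequence of \cite{HOPW}: it depends on cancellation
between executions. Second, we determine the exact degree of unsolvability of
inference.

Several ingredients are borrowed. Multiplication by a counter as a way of
discarding an illegal decrement occurs in \cite{BDSW,HOPW}. The identities for
finite differences, and their $q$-analogues, are classical \cite{RR,KC}.
Counting solutions of equations by orthogonality is the first step of the circle
method \cite{Vau}. Our contribution is the exact simulation of zero tests in
expectation, and the undecidability results for moments.

\subsection{Content of the paper}

Section~\ref{sec:language} defines loops and their invariants. In
Section~\ref{sec:sim} we translate counter machines into loops and prove the
translation sound.

Section~\ref{sec:check} is about checking. It is undecidable for a fair coin
(Subsection~\ref{sec:coin}) and for a deterministic body with random inputs
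(Subsection~\ref{sec:gauss}). Equality of distributions is undecidable for
affine loops (Subsection~\ref{sec:affine}). Bounding all syntactic parameters
restores decidability (Subsection~\ref{sec:dec}).

Section~\ref{sec:infer} classifies the inference of invariants and the
existence of closed forms. Section~\ref{sec:concl} lists what remains open.
Three auxiliary lemmata are proved in the appendix.

\section{Language}
\label{sec:language}

A \emph{loop} over the variables $\bar z=(z_1,\ldots,z_d)$ has the form
\[
\bar z:=\bar c;\qquad \kw{while}\ \star\ \kw{do}\quad
\bar z:=F_1(\bar z)\ [p_1]\ \ \cdots\ \ F_m(\bar z)\ [p_m].
\]
Here $\bar c\in\Q^d$, the \emph{branches} $F_i:\Q^d\to\Q^d$ are polynomial maps,
and the $p_i$ are non-negative rationals with sum $1$. The loop runs forever.
Each iteration applies $F_i$ with probability $p_i$, independently of the past.
We write $\bar z_n$ for the random state after $n$ iterations, and $u_n$ for the
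value of a variable $u$ in that state.

The \emph{degree} of a loop is the largest total degree in its branches. A loop
is \emph{affine} if its degree is at most $1$, and \emph{fair} if $m=2$ and
$p_1=p_2=\frac12$. In Subsection~\ref{sec:gauss} only, some variables are
initialised with independent standard normal values.

For each monomial $\bar z^{\alpha}$ take an indeterminate $M_\alpha$. The
\emph{moment invariant ideal} of order $\ell\ge1$ of a loop $L$ is \cite{MMK}
\[
I_\ell(L)=\bigl\{\,P\in\Q[M_\alpha : 1\le|\alpha|\le\ell]\ :\
P\bigl((\E[\bar z_n^{\,\alpha}])_\alpha\bigr)=0\text{ for all }n\ge0\,\bigr\}.
\]
We write $M_u$ for the indeterminate that stands for the mean of $u$.
\emph{Checking} asks whether a given $P$ belongs to $I_\ell(L)$.
\emph{Inference} asks for a finite basis of $I_\ell(L)$. Every moment is a
computable rational number, so checking belongs to the class $\Pi^0_1$ of the
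arithmetical hierarchy.

Our lower bounds carry over to richer languages, such as those with algebraic
constants or with samples drawn in the body. If a language permits a random
choice only inside a single assignment, one stores the coin in an extra
variable $c\in\{0,1\}$ and applies $(1-c)F_1+cF_2$.

Throughout, $[\phi]$ is $1$ if the condition $\phi$ holds and $0$ otherwise, and
$R_e\subseteq\N$ is the $e$-th recursively enumerable set. We use the standard
facts that $\{e:R_e=\emptyset\}$ is $\Pi^0_1$-complete and that
$\{e:R_e\text{ is finite}\}$ is $\Sigma^0_2$-complete \cite{Soare}.

\section{Counters as Measurements}
\label{sec:sim}

\subsection{Counter machines and their semantics}

A \emph{machine} has a set of states $C=\{0,\ldots,h\}$ and two counters
$a,b\in\N$. Each state carries one instruction:
\[
\begin{array}{ll}
\kw{inc}(a,q) & \text{add $1$ to $a$ and go to $q$;}\\
\kw{test}(a,q,r) & \text{if $a=0$ go to $q$, otherwise subtract $1$ from $a$
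and go to $r$;}\\
\kw{fork}(q,r) & \text{go to $q$ or to $r$, where $q\ne r$.}
\end{array}
\]
The first two instructions also exist for $b$. No instruction has the state $0$
as a target.

A \emph{configuration} is a triple $(p,a,b)$ of a state and two counter values.
A \emph{run} of length $n$ is a sequence of $n$ steps starting from $(0,0,0)$.
It is \emph{empty} if $n\ge1$ and both counters are zero at its end. A step that
decrements a counter has as its \emph{weight} the value of that counter before
the step. All other steps have weight $1$. The weight $w(\rho)$ of a run $\rho$
is the product of the weights of its steps, so it is a positive integer.

The next lemma is a variant of Minsky's theorem. It is proved in the appendix.

\begin{lemma}\label{lem:machine}
From $e$ one can construct a machine $\mathcal M_e$ whose empty runs consist of
exactly two runs for each $k\in R_e$. Both runs for $k$ have length and weight
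at least $2^k$.
\end{lemma}

\subsection{Difference functionals}

For $a\in\N$ and $g:\Z\to\Q$, let
\[
D_a\,g=\sum_{j=0}^{a}(-1)^{a-j}\binom aj\,g(j).
\]
We write $D_a\{\cdots\}$ for $D_a$ applied to an expression viewed as a function
of $x$.

\begin{lemma}\label{lem:diff}
For all $a\in\N$ and all $g$:
\begin{enumerate}
\item $D_a\{g(x+1)-g(x)\}=D_{a+1}\,g$;
\item $D_a\{g(0)\}=[a=0]\cdot g(0)$;
\item $D_a\{x\,g(x-1)\}$ equals $a\,D_{a-1}\,g$ if $a\ge1$, and $0$ if $a=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Identify the functional $g\mapsto\sum_j c_j\,g(j)$ with the Laurent polynomial
$\sum_j c_j\xi^j$. Then $D_a$ is $(\xi-1)^a$. The three left-hand sides are
obtained from it, respectively, by multiplying by $\xi-1$, by evaluating at
$\xi=1$, and by differentiating.
\end{proof}

\subsection{Translation rules}

We translate a machine into a fair loop with variables $s,x,y,u$, all initially
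$0$. The variable $s$ holds the state, while $x$ and $y$ serve the counters $a$
and $b$. The following table gives the new values $s'$, $x'$ and a factor
$\varphi$, according to the instruction at $s$ and the coin $c$.
\[
\begin{array}{l|c|ccc}
\text{instruction at }s & c & s' & x' & \varphi\\ \hline
\kw{inc}(a,q)    & 0 & q & x+1 & 2\\
                 & 1 & q & x   & -2\\ \hline
\kw{test}(a,q,r) & 0 & q & 0   & 2\\
                 & 1 & r & x-1 & 2x\\ \hline
\kw{fork}(q,r)   & 0 & q & x   & 2\\
                 & 1 & r & x   & 2
\end{array}
\]
In these rows $y'=y$. For instructions on $b$, exchange $x$ and $y$. In every
case
\begin{equation}\label{eq:u}
u'=(u+[s=0])\cdot\varphi .
\end{equation}
Note that the outcome of a test is chosen by the coin, whatever the value of
$x$. It remains to remove the case distinction on $s$, which we do in two ways.

\paragraph{Four variables.}
For $p\in C$ let $\lambda_p(s)=\prod_{q\in C\setminus\{p\}}(s-q)/(p-q)$, so that
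$\lambda_p(s)=[s=p]$ on $C$. For each value of $c$, replace each of
$s',x',y',\varphi$ by the sum over $p$ of $\lambda_p(s)$ times its table entry
at $p$. In \eqref{eq:u} replace $[s=0]$ by $\lambda_0(s)$. This gives two
polynomial maps of $\Q^4$. By induction $s$ stays in $C$, so the resulting fair
loop follows the table.

\paragraph{One multiplication.}
Here we use the following lemma, also proved in the appendix.

\begin{lemma}\label{lem:linear}
Consider a process with a control value in a finite set and a vector $\bar r$ of
integer registers. Suppose that the control value $p$ and a random outcome $c$
determine the next control value and an integer affine update of $\bar r$. Let
$e_p$ be the indicator of the control value $p$, and let
$\bar z=(e_p,\,e_p\bar r)_p$. Then each step acts as $\bar z:=A_c\bar z$, for
integer matrices $A_c$. Every quantity that, for each control value, is an
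integer affine function of $\bar r$ is an integer linear form in $\bar z$.
\end{lemma}

Apply it with control $s$ and registers $x,y$. The table and \eqref{eq:u} become
the fair loop with branches
\begin{equation}\label{eq:one}
(\bar z,\,u):=\bigl(A_c\bar z,\ (u+e_0)\cdot\varphi_c(\bar z)\bigr),
\qquad c=0,1,
\end{equation}
where $\varphi_0,\varphi_1$ are integer linear forms. In general, we say that a
loop has \emph{one multiplication} if all variables but one are updated
linearly, the remaining one is updated by a product of two linear forms, and all
coefficients and initial values are integers.

\subsection{Soundness of the translation}

Individual executions of the loop may take a wrong branch at every test.
Soundness says that the mean of $u$ nevertheless sees only the runs of the
machine.

\begin{thm}[Soundness]\label{thm:sound}
In both loops constructed from a machine, for all $n\ge0$,
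\[
\E[u_n]=\sum_{\rho\text{ an empty run of length }n} w(\rho).
\]
\end{thm}

We derive this from a statement about arbitrary observations. Put
$U_n=u_n+[s_n=0]$. For a configuration $\gamma=(p,a,b)$ and a function
$g:C\times\Z^2\to\Q$, let $D_\gamma\,g$ be the result of applying $D_a$ in $x$
and $D_b$ in $y$ to $g(p,x,y)$. The order of the two applications does not
matter. Let $\gamma(\rho)$ denote the last configuration of a run $\rho$.

\begin{lemma}[Soundness]\label{lem:sound}
For all $n\ge0$ and all $g:C\times\Z^2\to\Q$,
\[
\E[\,U_n\,g(s_n,x_n,y_n)\,]=\sum_{\rho\text{ a run of length }n}
w(\rho)\,D_{\gamma(\rho)}\,g .
\]
\end{lemma}

\begin{proof}
We use induction on $n$, for all $g$ at once. For $n=0$ both sides equal
$g(0,0,0)$.

No instruction leads to the state $0$. Hence $U_{n+1}=u_{n+1}=\varphi\,U_n$
by \eqref{eq:u}. Define
\[
(Tg)(s,x,y)=\tfrac12\sum_{c=0,1}\varphi\cdot g(s',x',y'),
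\]
with the entries taken from the row for $s$ and $c$. Conditioning on the first
$n$ tosses gives
\[
\E[\,U_{n+1}\,g(s_{n+1},x_{n+1},y_{n+1})\,]=\E[\,U_n\,(Tg)(s_n,x_n,y_n)\,].
\]
By the induction hypothesis for $Tg$, it suffices to prove for every
$\gamma=(p,a,b)$ that
\begin{equation}\label{eq:step}
D_\gamma(Tg)=\sum_{\gamma\to\gamma'}w(\gamma\to\gamma')\,D_{\gamma'}\,g,
\end{equation}
where the sum ranges over the steps from $\gamma$. We distinguish cases by the
instruction at $p$. Instructions on $b$ are symmetric to those on $a$.

\begin{description}
\item[$\kw{inc}(a,q)$.] Here $(Tg)(p,x,y)=g(q,x+1,y)-g(q,x,y)$. By
Lemma~\ref{lem:diff}(1), $D_\gamma(Tg)=D_{(q,a+1,b)}\,g$.

\item[$\kw{test}(a,q,r)$ with $a=0$.] Here
$(Tg)(p,x,y)=g(q,0,y)+x\,g(r,x-1,y)$. By Lemma~\ref{lem:diff}(3) the second
summand contributes nothing. By Lemma~\ref{lem:diff}(2) the first contributes
$D_{(q,0,b)}\,g$.

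\item[$\kw{test}(a,q,r)$ with $a\ge1$.] The function $Tg$ is as in the previous
case. Now the first summand contributes nothing, by Lemma~\ref{lem:diff}(2). By
Lemma~\ref{lem:diff}(3) the second contributes $a\,D_{(r,a-1,b)}\,g$.

\item[$\kw{fork}(q,r)$.] Here $(Tg)(p,x,y)=g(q,x,y)+g(r,x,y)$, and so
$D_\gamma(Tg)=D_{(q,a,b)}\,g+D_{(r,a,b)}\,g$.
\end{description}
In each case we have obtained the right-hand side of \eqref{eq:step}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sound}]
For $n=0$ both sides are $0$. For $n\ge1$ we have $U_n=u_n$. Take $g=1$ in
Lemma~\ref{lem:sound}, and note that $D_{(p,a,b)}1=[a=b=0]$ by
Lemma~\ref{lem:diff}(2).
\end{proof}

\section{Invariant Checking}
\label{sec:check}

\subsection{Example}

Consider the machine
\[
0:\kw{inc}(a,1),\qquad 1:\kw{inc}(a,2),\qquad 2:\kw{test}(a,3,2),\qquad
3:\kw{inc}(a,3).
\]
The table lists the quantities $\E[\,U_n\cdot[x_n=j]\,]$ for its loop. For each
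$n$, all non-zero contributions come from the state shown.
\[
\begin{array}{c|c|rrr|c}
n & \text{state} & j=0 & j=1 & j=2 & \E[u_n]\\ \hline
1 & 1 & -1 & 1 & 0 & 0\\
2 & 2 & 1 & -2 & 1 & 0\\
3 & 2 & -2 & 2 & 0 & 0\\
4 & 2 & 2 & 0 & 0 & 2\\
5 & 3 & 2 & 0 & 0 & 2\\
6 & 3 & -2 & 2 & 0 & 0
\end{array}
\]
In the third iteration the loop moves to state $3$ with probability $\frac12$,
although the counter of the machine is $2$. Those executions all reset $x$, and
their total contribution is $1-2+1=0$. The candidate invariant $\E[u]=0$ passes
the tests $n=0,\ldots,3$ and fails exactly when the counter has been emptied.

\subsection{Checking in general is undecidable (even with one multiplication)}
\label{sec:coin}

\begin{thm}\label{thm:check}
The question whether $\E[u_n]=0$ for all $n$ is $\Pi^0_1$-complete for each of
the following classes:
\begin{enumerate}
\item fair loops with four variables;
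\item fair loops with one multiplication.
\end{enumerate}
\end{thm}

\begin{proof}
Membership in $\Pi^0_1$ was noted in Section~\ref{sec:language}. Let $L_e$ be
either translation of the machine $\mathcal M_e$ of Lemma~\ref{lem:machine}.
Weights are positive. So, by Theorem~\ref{thm:sound}, the mean of $u$ is always
zero if and only if $\mathcal M_e$ has no empty run. This holds if and only if
$R_e=\emptyset$.
\end{proof}

The question asks whether $M_u\in I_1(L)$, and membership in an ideal with a
known basis is decidable. Thus inference is impossible for both classes, which
answers the question of \cite{MMK}. Without the multiplication in \eqref{eq:one}
the loop would be affine, and all its ideals $I_\ell$ would be computable
\cite{MMK}.

\subsection{Checking is undecidable for deterministic bodies}
\label{sec:gauss}

Now suppose that the body has a single branch, and only the initial state is
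random. If there are finitely many possible initial states, checking is
decidable. Indeed, run one copy of the loop for each of them. The moments are
then polynomials in the joint state of a deterministic loop, and \cite{MS}
applies. For Gaussian inputs the situation changes.

\begin{thm}\label{thm:gauss}
The question whether $\E[o_n]=0$ for all $n$ is $\Pi^0_1$-complete for loops
with a single branch with integer coefficients, in which each variable starts
at $0$, at $1$, or at an independent standard normal value.
\end{thm}

As in \cite{SEK}, we reduce from Hilbert's tenth problem. The existence of a
root in $\N$ of an integer polynomial is $\Sigma^0_1$-complete \cite{Mat}. We
need it in a well-known separated form, which is derived in the appendix.

\begin{lemma}\label{lem:h10}
From an integer polynomial one can construct polynomials $A_{ji},B_{ji}\in\N[t]$
of degree at most $2$ such that the given polynomial has a root in $\N$ if and
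only if the system
\begin{equation}\label{eq:system}
\sum_{i=1}^kA_{ji}(t_i)=\sum_{i=1}^kB_{ji}(t_i)\qquad(j=1,\ldots,r)
\end{equation}
has a solution in $\N^k$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:gauss}]
We use complex variables, each of which stands for a pair of real ones. Let
$Z_1,\ldots,Z_r$ have independent standard normal real and imaginary parts. By
rotation invariance and the moments of the exponential distribution,
\begin{equation}\label{eq:orth}
\E\bigl[Z_j^{\,\alpha}\,\overline{Z_j}^{\,\beta}\bigr]
=[\alpha=\beta]\cdot2^\alpha\alpha!\qquad(\alpha,\beta\in\N).
\end{equation}
Write $\Delta A(t)=A(t+1)-A(t)$. For $t\in\N$ define
\[
\mu_i(t)=\prod_jZ_j^{A_{ji}(t)}\overline{Z_j}^{B_{ji}(t)},\quad
\nu_i(t)=\prod_jZ_j^{\Delta A_{ji}(t)}\overline{Z_j}^{\Delta B_{ji}(t)},\quad
\kappa_i=\prod_jZ_j^{\Delta^2A_{ji}}\overline{Z_j}^{\Delta^2B_{ji}}.
\]
All exponents are natural numbers, and the second differences are constants.
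Hence $\mu_i(t+1)=\mu_i(t)\nu_i(t)$ and $\nu_i(t+1)=\nu_i(t)\kappa_i$.

The loop keeps the $Z_j$ unchanged. It has further variables $f$, initially $1$,
and $m_i,d_i,S_i,o$, initially $0$. Its body is the simultaneous assignment
\[
\begin{array}{lll}
f:=0, & m_i:=m_id_i+f\mu_i(0), & d_i:=d_i\kappa_i+f\nu_i(0),\\[2pt]
S_i:=S_i+m_i, & o:=\mathrm{Re}(S_1\cdots S_k). &
\end{array}
\]
In real coordinates this is a polynomial map with integer coefficients. By
induction, after $n+1$ iterations we have $m_i=\mu_i(n)$, $d_i=\nu_i(n)$ and
$S_i=\sum_{t<n}\mu_i(t)$. Therefore $o_0=o_1=0$ and
\[
\E[o_{n+2}]=\mathrm{Re}\sum_{0\le t_1,\ldots,t_k<n}
\E\bigl[\mu_1(t_1)\cdots\mu_k(t_k)\bigr].
\]
In a summand, the exponents of $Z_j$ and $\overline{Z_j}$ are the two sides of
the $j$-th equation of \eqref{eq:system}. By independence and \eqref{eq:orth},
the summand is positive if $(t_1,\ldots,t_k)$ is a solution, and zero otherwise.
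So the mean of $o$ is always zero if and only if \eqref{eq:system} is
unsolvable. Membership in $\Pi^0_1$ holds because Gaussian moments are
computable integers.
\end{proof}

\subsection{Equality of distributions is undecidable for affine loops}
\label{sec:affine}

In an affine loop the moments of order at most $\ell$, together with the
constant $1$, form a vector that is multiplied by a fixed matrix in each
iteration. By the Cayley--Hamilton theorem it is decidable, for each $\ell$,
whether two variables always agree in these moments. We show that this does not
extend to all orders together. The idea is to move the factor $\varphi$ into an
exponent, where multiplication becomes addition. This calls for interpolation at
geometric nodes.

Fix a real number $\theta$ with $0<\theta<1$. Let
\[
P_a(\xi)=\prod_{i=0}^{a-1}(1-\theta^{-i}\xi),
\]
and let $D^\theta_a$ be the functional on real-valued functions that corresponds
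to $P_a$ as in the proof of Lemma~\ref{lem:diff}.

\begin{lemma}\label{lem:qdiff}
For all $a\in\N$ and all $g$:
\begin{enumerate}
\item $D^\theta_a\{\theta^{-x}(g(x)-g(x+1))\}=D^\theta_{a+1}\,g$;
\item $D^\theta_a\{g(0)\}=[a=0]\cdot g(0)$;
\item $D^\theta_a\{(\theta^x-1)\,g(x-1)\}$ equals
$(\theta^{1-a}-\theta)\,D^\theta_{a-1}\,g$ if $a\ge1$, and $0$ if $a=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first left-hand side corresponds to $(1-\xi)P_a(\xi/\theta)=P_{a+1}(\xi)$,
and the second to $P_a(1)=[a=0]$. The third corresponds to
$(P_a(\theta\xi)-P_a(\xi))/\xi$, which is $0$ for $a=0$. For $a\ge1$ use
\[
P_a(\theta\xi)=(1-\theta\xi)P_{a-1}(\xi),\qquad
P_a(\xi)=(1-\theta^{1-a}\xi)P_{a-1}(\xi).\qedhere
\]
\end{proof}

\begin{thm}\label{thm:affine}
For affine loops with integer coefficients and four equally likely branches, it
is $\Pi^0_1$-complete whether two given variables have the same distribution
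after every number of iterations.
\end{thm}

\begin{proof}
Each distribution is finitely supported and computable, so the problem is in
$\Pi^0_1$.

For hardness, translate $\mathcal M_e$ into a process with control
$(s,\sigma)\in C\times\{1,-1\}$ and integer registers $x,y,v$. Initially
$\sigma=1$ and everything else is $0$. The rules are below, with the same
conventions for $y$ as before. A row of probability $\frac12$ is assigned to two
of the four outcomes.
\[
\begin{array}{l|c|cccc|c}
\text{instruction at }s & \text{probability} & s' & \sigma' & x' & v' & \psi\\
\hline
\kw{inc}(a,q)    & 1/2 & q & \sigma  & x   & v-x & \theta^{-x}\\
                 & 1/2 & q & -\sigma & x+1 & v-x & -\theta^{-x}\\ \hline
\kw{test}(a,q,r) & 1/2 & q & \sigma  & 0   & v   & 1\\
                 & 1/4 & r & \sigma  & x-1 & v+x & \theta^{x}\\
                 & 1/4 & r & -\sigma & x-1 & v   & -1\\ \hline
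\kw{fork}(q,r)   & 1/2 & q & \sigma  & x   & v   & 1\\
                 & 1/2 & r & \sigma  & x   & v   & 1
\end{array}
\]
The last column is not part of the process. It records the factor by which
$\sigma\theta^{v}$ is multiplied. Let $(Tg)(s,x,y)$ be the average of
$\psi\cdot g(s',x',y')$ over the outcomes. For the three instructions it equals,
respectively,
\[
\begin{array}{c}
\tfrac12\theta^{-x}\bigl(g(q,x,y)-g(q,x+1,y)\bigr),\qquad
\tfrac12g(q,0,y)+\tfrac14(\theta^x-1)\,g(r,x-1,y),\\[4pt]
\tfrac12g(q,x,y)+\tfrac12g(r,x,y).
\end{array}
\]
By Lemma~\ref{lem:qdiff}, equation \eqref{eq:step} holds with $D^\theta$ in
place of $D$ and with new weights $w_\theta$. A decrement from the value $a\ge1$
has weight $(\theta^{1-a}-\theta)/4$, and every other step has weight $1/2$. All
these weights are positive. The induction of Lemma~\ref{lem:sound}, with
$\sigma_n\theta^{v_n}$ in place of $U_n$, now gives for $g=1$ and $n\ge1$
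\[
H_n(\theta):=\E[\sigma_n\theta^{v_n}]
=\sum_{\rho\text{ an empty run of length }n}w_\theta(\rho).
\]
This holds for all $\theta\in(0,1)$. Hence the Laurent polynomial $H_n$ is zero
if and only if there is no empty run of length $n$.

Put $o=[s\ne0]\cdot\sigma\cdot(4v+1)$. Then $o_0=0$. For $n\ge1$ the value $o_n$
is odd, and every odd integer has a unique representation as $\pm(4j+1)$ with
$j\in\Z$. So
\[
\Pr[o_n=4j+1]-\Pr[o_n=-(4j+1)]
\]
is the coefficient of $\theta^j$ in $H_n$. It follows that $o_n$ and $-o_n$ have
the same distribution for all $n$ if and only if $R_e=\emptyset$.

Finally, Lemma~\ref{lem:linear} turns the process into a loop
$\bar z:=A_c\bar z$ in which $o$ is an integer linear form $\omega(\bar z)$. Add
two variables, initially $0$, with the updates $\omega(A_c\bar z)$ and
$-\omega(A_c\bar z)$.
\end{proof}

Finitely supported distributions are determined by their moments. So no
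computable function of an affine loop bounds the order of the moments that must
be compared in order to establish equality of distributions.

\subsection{Syntactic bounds for decidability}
\label{sec:dec}

In Theorem~\ref{thm:check} the first class has unbounded degree, and the second
has unboundedly many variables. One of the two is unavoidable.

\begin{prop}\label{prop:tests}
Fix the number of variables, the number of branches and the degree of a loop,
and the order and the degree of a candidate invariant. There is a number $N$,
depending only on these five parameters, such that a candidate that holds for
$n=0,\ldots,N$ holds for all $n$. In particular, checking is decidable for each
fixed choice of the parameters.
\end{prop}

\begin{proof}
Treat the initial values, the probabilities, and the coefficients of the
branches and of the candidate as finitely many indeterminates. A moment after
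$n$ iterations is a finite sum over sequences of branches. Hence the value of
the candidate after $n$ iterations is a polynomial $h_n$ in these
indeterminates. By Hilbert's basis theorem, some $h_0,\ldots,h_N$ generate the
ideal generated by all the $h_n$.
\end{proof}

Thus finitely many tests always suffice. By Theorem~\ref{thm:check}, their
number has no computable bound, either in terms of the degree for four
variables, or in terms of the number of variables for degree two.

\section{Invariant Inference}
\label{sec:infer}

\subsection{Test-based inference}

The test-based approach of \cite{SEK} suggests the following procedure. Choose a
degree $\delta$ and a number of tests $N$. Compute the moments for
$n=0,\ldots,N$, and solve a linear system to obtain all polynomials of degree at
most $\delta$ that vanish on these data.

For fixed $\delta$ the solution spaces decrease as $N$ grows, and they stabilise
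at the true invariants of degree at most $\delta$. For large enough $\delta$
these generate $I_\ell(L)$. So the ideal is reached by two nested limits. One
might hope to increase $\delta$ and $N$ together so that the hypotheses become
correct from some point on, even if that point cannot be recognised. We show
that this is impossible.

\subsection{Complexity of inference}

\begin{thm}\label{thm:infer}
Inference has Turing degree $\mathbf 0''$, in the following sense.
\begin{enumerate}
\item A basis of $I_\ell(L)$ can be computed from $L$ and $\ell$ with an oracle
for $\mathbf 0''$.
\item Fix $\ell\ge1$ and one of the two classes of Theorem~\ref{thm:check}. Any
function that gives a finite basis of $I_\ell(L)$ for every $L$ in the class
computes $\mathbf 0''$.
\end{enumerate}
\end{thm}

\begin{proof}
(1) A finite set $G$ is a basis if and only if two conditions hold. First, each
member of $G$ holds after every number of iterations. This is a $\Pi^0_1$
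condition. Second, each polynomial either lies in the ideal generated by $G$ or
fails after some number of iterations. This is a $\Pi^0_2$ condition. Enumerate
the finite sets $G$ and ask the oracle. The search succeeds by Hilbert's basis
theorem.

(2) Let $L_e$ be as in the proof of Theorem~\ref{thm:check}. We claim that
\begin{equation}\label{eq:elim}
I_\ell(L_e)\cap\Q[M_u]\ne\{0\}\quad\Longleftrightarrow\quad
R_e\text{ is finite.}
\end{equation}
The left-hand side says that $\E[u_n]$ takes only finitely many values. If $R_e$
is finite, there are finitely many empty runs, so $\E[u_n]$ is eventually zero.
If $R_e$ is infinite, then by Lemma~\ref{lem:machine} and
Theorem~\ref{thm:sound} there is, for each $k\in R_e$, an $n$ with
$\E[u_n]\ge2^k$. This proves \eqref{eq:elim}.

Given a basis of $I_\ell(L_e)$, the left-hand side of \eqref{eq:elim} is decided
by Gr\"obner elimination. The right-hand side is $\Sigma^0_2$-complete.
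\end{proof}

\begin{cor}\label{cor:limit}
There is no algorithm that, for every loop $L$ in one of these classes, prints an
infinite sequence of finite sets of polynomials of which all but finitely many
generate $I_1(L)$.
\end{cor}

\begin{proof}
Evaluate the left-hand side of \eqref{eq:elim} on each set printed for $L_e$.
The answers converge to the correct one. By Shoenfield's limit lemma
\cite{Soare}, finiteness of $R_e$ would then be in $\Delta^0_2$, contradicting
its $\Sigma^0_2$-completeness.
\end{proof}

Compare this with the polynomial equations that hold in all reachable states of
a deterministic or nondeterministic guard-free loop. There checking is decidable
\cite{MS}, so the search in part (1) needs only $\Pi^0_1$ questions, and the ideal
is computable from $\mathbf 0'$. Inference for probabilistic loops is therefore
strictly harder than for both of these models.

\subsection{Existence of closed forms}

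The methods of \cite{BKS,MSBK} work with moments that satisfy linear
recurrences. Their syntactic conditions cannot be replaced by an exact criterion
that is decidable, or even semi-decidable.

\begin{thm}\label{thm:closed}
For both classes of Theorem~\ref{thm:check}, it is $\Sigma^0_2$-complete whether
the sequence $\E[u_n]$ satisfies a non-trivial linear recurrence with constant
rational coefficients. The same holds for recurrences with coefficients in
$\Q[n]$.
\end{thm}

\begin{proof}
Both questions have the form ``there is a recurrence that holds for all $n$'',
so they are in $\Sigma^0_2$. For hardness consider $L_e$. If $R_e$ is finite,
the sequence is eventually zero and satisfies a recurrence with constant
coefficients.

Let $R_e$ be infinite. By Lemma~\ref{lem:machine} and Theorem~\ref{thm:sound},
the sequence has infinitely many non-zero terms, but at most $2(\log_2N+1)$ of
them have index at most $N$. So it has arbitrarily long blocks of zeros, starting
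arbitrarily late. Suppose that it satisfies a recurrence of order $r$ with a
non-zero leading coefficient in $\Q[n]$. Choose a block of $r$ zeros beyond all
integer roots of that coefficient. The recurrence forces all later terms to be
zero, a contradiction.
\end{proof}

\section{Conclusion and Further Work}
\label{sec:concl}

The moment invariant ideal of a guard-free polynomial loop cannot be computed,
even for first moments and a single fair coin. Checking an invariant is
$\Pi^0_1$-complete, and inferring all invariants has degree $\mathbf 0''$. The
reason is that an expectation can perform the linear measurements of polynomial
interpolation, and these are exact enough to implement a zero test.

\subsection{Further work}

We have not settled the companion problem of \cite{MMK}, namely computing the
strongest polynomial invariant of a deterministic loop with a fixed initial
state. Our reductions rely on averaging, and Theorem~\ref{thm:gauss} only moves
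the averaging to the inputs.

We also do not know whether checking is decidable for loops with at most three
variables. Finally, Proposition~\ref{prop:tests} is not effective. It would be
useful to find classes beyond those of \cite{MSBK} for which the number of tests
can be computed.

\appendix
\section*{Appendix: auxiliary lemmata for the reductions}

\begin{proof}[Proof of Lemma~\ref{lem:machine}]
We use Minsky's theorem \cite[Chapter~14]{Min} in the following form. From $e$
one can construct a deterministic program with $\kw{inc}$ and $\kw{test}$
instructions on two counters that, started on $(2^k,0)$, halts if and only if
$k\in R_e$.

First we build a program $\mathcal N$ that starts on $(0,0)$. It sets $a$ to $1$
and then repeatedly forks between two options. The first is to double $a$, using
$b$ as scratch space and leaving $b=0$. The second is to start Minsky's program.
For each $k$ there is exactly one way of starting that program on $(2^k,0)$. So
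$\mathcal N$ has exactly one halting computation for each $k\in R_e$, and no
others.

The machine $\mathcal M_e$ increments both counters, starting from a fresh state
$0$. It then simulates $\mathcal N$, keeping each counter one above its simulated
value. Increments and forks are copied. The instruction $\kw{test}(a,q,r)$ is
simulated in three steps:
\begin{enumerate}
\item decrement $a$, which is positive, by a test with two equal targets;
\item test $a$, decrementing it if it is positive;
\item increment $a$, and go to $q$ if step 2 found zero and to $r$ otherwise.
\end{enumerate}
This restores the offset of one, and $b$ stays positive throughout. Tests on $b$
are symmetric. Thus, from the first step until the end of the simulation, the
counters are never both zero.

When $\mathcal N$ halts, $\mathcal M_e$ empties $a$ by a loop of tests, then
empties $b$ in the same way, and then increments $a$ forever. Both counters are
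zero at exactly two moments: after the last decrement of $b$, and after the
following test. This gives two empty runs for each $k\in R_e$, and no others.

In these two runs $a$ rises to at least $2^k+1$ and returns to $0$ in unit steps.
So their length is at least $2^k$, and they contain a decrement of weight
$2^k+1$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:linear}]
Suppose that on control $p$ and outcome $c$ the next control is $\tau(p,c)$ and
the registers become $B_{p,c}\bar r+\bar b_{p,c}$. Write $\bar r_p=e_p\bar r$.
Exactly one $e_p$ is $1$ and the others are $0$. Hence the new values are
\[
e'_q=\sum_{p:\ \tau(p,c)=q}e_p,\qquad
\bar r'_q=\sum_{p:\ \tau(p,c)=q}\bigl(B_{p,c}\bar r_p+e_p\bar b_{p,c}\bigr),
\]
which are linear in $\bar z$. A quantity that equals
$\bar\alpha_p\cdot\bar r+\beta_p$ on control $p$ is
$\sum_p(\bar\alpha_p\cdot\bar r_p+\beta_pe_p)$.
\end{proof}

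\begin{proof}[Proof of Lemma~\ref{lem:h10}]
Write the polynomial as $G_1-G_2$, where $G_1$ and $G_2$ are expressions built
from variables, $0$ and $1$ by addition and multiplication. Introduce an unknown
for each subexpression. Then $G_1=G_2$ becomes a system of equations of the
forms $t=0$, $t=1$, $t=t'$, $t=t'+t''$ and $t=t't''$, with the same solvability
over $\N$. Replace each equation $t=t't''$ by the two equations
\[
\hat t=t'+t'',\qquad \hat t^{\,2}=t'^{\,2}+t''^{\,2}+2t,
\]
where $\hat t$ is a fresh unknown. Every side of every equation is now a sum of
one-variable polynomials of degree at most $2$ with natural coefficients.
\end{proof}

\end{document}
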